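\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
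\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Exact Fitting ideals of anticyclotomic Selmer groups]{Exact Fitting ideals and the isomorphism class\\ of anticyclotomic Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Da Ronche, Longo and Vigni described the higher Fitting ideals of the dual anticyclotomic Shafarevich--Tate group of an elliptic curve, up to ideals of height $2$, by means of the bipartite Euler system of Bertolini and Darmon. Under the same hypotheses, we prove an exact formula for every Fitting ideal of the dual Selmer group, and we show that the principal ideals generated by the theta elements determine this module up to isomorphism. The main step identifies the whole Euler system with the Pfaffians of one alternating matrix. In the indefinite case we also compute the maximal finite submodule, and we give an elliptic curve for which it is non-zero.
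\end{abstract}

\maketitle

\section{Introduction}

The anticyclotomic main conjectures for elliptic curves originate in work of Mazur and of Perrin-Riou (\cite{PR}). Bertolini--Darmon approached them through level raising (\cite{BD05}), and Howard turned their method into the theory of bipartite Euler systems (\cite{How}). With the help of ideas of W.~Zhang (\cite{Zhang}), this led to the proofs of Burungale--Castella--Kim (\cite{BCK}) and Bertolini--Longo--Venerucci (\cite{BLV}). A main conjecture computes a characteristic ideal. Da Ronche--Longo--Vigni went further in \cite{DLV}: they computed all the higher Fitting ideals up to a pseudo-null error, and hence the pseudo-isomorphism class of the dual Selmer group. In this paper we remove that error.

Let $E/\Q$ be an elliptic curve of conductor $N$ and let $K$ be an imaginary quadratic field, with class number $h_K$ and discriminant $D_K$ prime to $N$. Let $N=N^+N^-$ be the factorization into primes split and primes inert in $K$, and suppose that $N^-$ is square-free. Fix a prime $p\nmid 6ND_Kh_K$. Our hypotheses are those of \cite{DLV}:
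\begin{itemize}
\item the Galois representation on $E[p]$ is surjective;
\item $E[p]$ is ramified at the primes $q\mid N^+$, and at the primes $q\mid N^-$ with $q^2\equiv1\pmod p$;
\item $E$ is ordinary at $p$, and $p\nmid\#\bar E(\F_v)$ for the primes $v\mid p$ of $K$.
\end{itemize}
Let $\nu(n)$ be the number of prime factors of $n$. Put $e=0$ if $\nu(N^-)$ is odd (the \emph{definite} case) and $e=1$ if it is even (the \emph{indefinite} case). Let $K_\infty=\bigcup_mK_m$ be the anticyclotomic $\Z_p$-extension of $K$, let $\Lambda$ be its Iwasawa algebra and let $\m$ be the maximal ideal of $\Lambda$. Set
\[
X=\Sel_{p^\infty}(E/K_\infty)^\vee,\qquad \cX=X_{\Lambda\text{-tors}},\qquad r=\dim_{\F_p}\Sel_p(E/K).
\]

Let $\cP_k$ be the set of $k$-admissible primes and $\cN_k$ the set of their square-free products. An integer $n\in\cN_k$ is \emph{definite} if $\nu(n)\equiv e\pmod 2$, and \emph{indefinite} otherwise. The bipartite Euler system consists of a theta element $\lambda_n\in\Lambda/p^k\Lambda$ for each definite $n\in\cN_k$ and a Heegner class $\kappa_n\in\varprojlim_mH^1(K_m,E[p^k])$ for each indefinite $n\in\cN_k$. For even $i\ge0$, consider the ideals of $\Lambda/p^k\Lambda$
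\[
\fC_i(k)=\bigl(\lambda_n : n\in\cN_{2k},\ \nu(n)\le i+e\bigr),\qquad
\fD_i(k)=\bigl(f(\kappa_n) : n\in\cN_{2k},\ \nu(n)\le i\bigr),
\]
where $f$ runs over the $\Lambda$-linear maps $\varprojlim_mH^1(K_m,E[p^k])\to\Lambda/p^k\Lambda$. Their inverse limits over $k$ are ideals $\fC_i$ and $\fD_i$ of $\Lambda$. The main theorem of \cite{DLV} says that $\Fitt_i(\cX)$ has the same localizations at primes of height $1$ as $\fC_i^2$ for even $i$, and as $\fC_{i-1}\fC_{i+1}$ for odd $i$. In the indefinite case it says the same with $\fD$ in place of $\fC$.

Our first result is an equality of ideals. Recall that $X=\cX$ in the definite case.

\begin{itheorem}\label{A}
For every $i\ge0$,
\[
\Fitt_{i+e}(X)=\sum_{\substack{a+b=2i\\ a,b\ge0\ \mathrm{even}}}\fC_a\fC_b .
\]
If $\min\{i,\,r-e-i\}<p$, and in particular for all $i$ if $r<2p$, then
\begin{equation}\label{short}
\Fitt_{i+e}(X)=\begin{cases}\fC_i^2&\text{if $i$ is even},\\ \fC_{i-1}\fC_{i+1}&\text{if $i$ is odd}.\end{cases}
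\end{equation}
The images of these formulas in $\Z_p[\Gal(K_m/K)]$ give the Fitting ideals of $\Sel_{p^\infty}(E/K_m)^\vee$ for every $m\ge0$.
\end{itheorem}

In the indefinite case, the passage from $X$ to $\cX$ is governed by a single ideal.

\begin{itheorem}\label{B}
In the indefinite case, $\fD_i=\fC_i$ for all even $i\geq0$. Write $\fD_0=gJ$, with $0\neq g\in\Lambda$ and $J$ an ideal of finite index. Then $X/\cX\simeq J$, the maximal finite submodule of $X$ is isomorphic to $(\Lambda/J)^\vee$, and
\[
\Fitt_0(\cX)=g^2J,\qquad J\cdot\Fitt_i(\cX)\subset\Fitt_{i+1}(X)\subset\Fitt_i(\cX)\quad(i\ge0).
\]
In particular, $\Fitt_0(\cX)=\fD_0^2$ if and only if $\fD_0$ is principal, and in that case $\Fitt_i(\cX)$ is the ideal computed in Theorem \ref{A} for every $i$.
\end{itheorem}

Fitting ideals do not determine a $\Lambda$-module. The theta elements do, even if each of them is known only up to a unit.

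\begin{itheorem}\label{C}
In both cases, the principal ideals $(\lambda_n)\subset\Lambda/p^k\Lambda$, for $k\ge1$ and definite $n\in\cN_k$, determine the $\Lambda$-modules $X$ and $\cX$ up to isomorphism.
\end{itheorem}

The recipe that recovers $X$ is Theorem \ref{reconstruct}. One may ask whether the formulas of \cite{DLV} are simply equalities as they stand. The answer is negative.

\begin{itheorem}\label{D}
Let $E$ be the curve \textup{1058D1}, let $K=\Q(\sqrt{-7})$ and let $p=5$. The hypotheses above hold, $e=1$, $\fD_0=\m$ and $X\simeq\m\oplus\Lambda/\m$. Hence $\cX\simeq\Z/5\Z$ and $\Fitt_0(\cX)=\m\neq\fD_0^2$.
\end{itheorem}

The proof of Theorem \ref{D} uses numerical data on three elliptic curves, listed in \S\ref{example}. In \S\ref{ss} we extend the results over $K_\infty$ in Theorems \ref{A}--\ref{C} to signed Selmer groups at supersingular primes.

Two points are left open. The bound for \eqref{short} cannot be dropped for level raised forms: the analogous formula fails at $i=p+1$ for some mod $p^k$ level raising of any given $E$ (Corollary \ref{sharp-arith}). We do not know whether \eqref{short} ever fails for an elliptic curve itself. Moreover, when $J\ne\Lambda$ we have no closed formula for $\Fitt_i(\cX)$ with $i\ge1$, although Theorem \ref{C} determines these ideals.

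The proof in \cite{DLV} specializes $\Lambda$ to discrete valuation rings, with bounded errors that hide finite modules. We work over $\Lambda/p^k\Lambda$ throughout. Global duality produces an alternating matrix, indexed by all of $\cP_k$, whose finite principal submatrices present the Selmer modules of all the level raisings. We prove that their Pfaffians are the theta elements, up to units (Theorem \ref{rigidity}). This is a rigidity theorem in the spirit of \cite[Theorem 2.5.1]{How}, but over a ring that is not principal and with no freeness hypothesis. It also explains why the $\lambda_n$ control the indefinite case, a question raised in \cite{DLV}: they are the coordinates of the classes $\kappa_n$.

We end with the relation to other work. The presentation of Selmer modules by skew-Hermitian matrices, and the appearance of Pfaffians in the anticyclotomic setting, are due to Mazur--Rubin (\cite{MRorg}), following the regulators of Bertolini--Darmon (\cite{BD94}, \cite{BD95}). Core vertices come from \cite{MR} and \cite{How}, and relation matrices built from Euler systems appear in Kurihara's work (\cite{Kur}). C.-H.~Kim determined the structure of the Selmer group over $K$ from the bipartite Euler system (\cite{KimGZ}), and proved the case $i=e=0$ of Theorem \ref{A} for split $p$ (\cite{KimFitt}). Under the classical Heegner hypothesis, Macias Castillo--Sano (\cite{MS}) express the Fitting ideals at finite layers through a Stark system, which they obtain from the basis of the determinant of the Selmer complex given by the main conjecture. Our formulas involve instead the theta elements and Heegner classes of congruent forms. See also \cite{Ang} for higher Fitting ideals over $\Lambda$ by way of Kolyvagin systems.

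\subsection*{Structure of the paper}
Section \ref{algebra} contains the algebra of alternating matrices that we need. In Section \ref{selmer} we recall the Euler system and construct the matrix. Section \ref{main} proves Theorems \ref{A}, \ref{B} and \ref{C}. Section \ref{last} treats the example and supersingular primes.

\section{Pfaffians and Fitting ideals}\label{algebra}

Fix a topological generator $\gamma$ of $\Gal(K_\infty/K)$ and put $t=\gamma-\gamma^{-1}$. Then $\Lambda=\Z_p[\![t]\!]$, and the involution $\iota:\gamma\mapsto\gamma^{-1}$ sends $t$ to $-t$. We let $\Lambda$ act on Pontryagin duals by $(af)(x)=f(ax)$. For Selmer groups, complex conjugation shows that the other convention gives isomorphic modules.

\subsection{Minors and Pfaffians}
Let $A=(a_{ij})$ be an alternating matrix over a commutative ring $R$, indexed by an ordered set. For a finite set $S$ of indices, $A_S$ is the corresponding principal submatrix, and $\Pf A_\emptyset=1$. If $|S|$ is odd, let $\pi_S\in R^S$ be the vector of the Pfaffians $\Pf A_{S\smallsetminus\{j\}}$, taken with alternating signs. Expansion along a row gives
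\begin{equation}\label{expand}
A_S\pi_S=0,\qquad \sum_{j\in S}a_{qj}\pi_{S,j}=\pm\Pf A_{S\cup\{q\}}\quad(q\notin S).
\end{equation}
If $A$ has finite size $r$, let $I_s(A)$ be the ideal generated by its minors of order $s$. For even $s$, let $P_s(A)$ be the ideal generated by the $\Pf A_S$ with $|S|=s$. Both ideals are $R$ for $s\le0$. Thus $\Fitt_i(\coker A)=I_{r-i}(A)$ and $P_{s+2}(A)\subset P_s(A)$.

Part (1) below is a form of the classical relation between Pl\"ucker and spinor coordinates (see \cite{BHH}, \cite{Hey}). We include a proof because the denominators matter.

\begin{proposition}\label{minors}
Let $A$ be an alternating matrix of size $r$ over a $\Z_{(p)}$-algebra $R$, and let $0\le s\le r$.
\begin{enumerate}
\item $I_s(A)=\sum P_u(A)P_v(A)$, the sum being over even $u,v\ge0$ with $u+v=2s$.
\item Suppose that every $j\equiv s\pmod 2$ with $0\le j\le\min\{s,r-s\}$ is less than $p$. Then $I_s(A)=P_s(A)^2$ if $s$ is even, and $I_s(A)=P_{s-1}(A)P_{s+1}(A)$ if $s$ is odd.
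\end{enumerate}
\end{proposition}

\begin{proof}
We may take $A$ generic and $R=\Z_{(p)}[a_{ij}:i<j]$. In the exterior algebra on $x_1,\dots,x_r,y_1,\dots,y_r$, put $\xi_i=x_i+y_i$ and $\eta_i=x_i-y_i$. Since $A$ is alternating,
\[
\Omega:=\frac1{s!}\Bigl(\sum_{i<j}a_{ij}(x_ix_j-y_iy_j)\Bigr)^s=\frac1{2^ss!}\Bigl(\sum_{i,j}a_{ij}\xi_i\eta_j\Bigr)^s .
\]
The coefficients of $\Omega$ in the monomials in $x,y$ are the products $\pm\Pf A_S\Pf A_{S'}$ with $|S|+|S'|=2s$. Its coefficients in the monomials in $\xi,\eta$ are the minors of order $s$, multiplied by $\pm2^{-s}$. Both sets of monomials are bases, which proves (1).

For (2), let $W$ be the part of degree $2s$ of the exterior algebra over $\Z_{(p)}$. The group $\GL_2$ acts on $W$ by making the same substitution in each pair $(x_i,y_i)$. Let $w$ be the substitution $(x,y)\mapsto(x+y,x-y)$. Let $\pr:W\to W_0$ be the projection onto the span of the monomials of degree $s$ in the $x_i$, and let $W_0^+\subset W_0$ be the part fixed by the interchange of $x$ and $y$. Then $\Omega=w\Theta$, where
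\[
\Theta=\frac1{2^ss!}\Bigl(\sum_{i,j}a_{ij}x_iy_j\Bigr)^s\in W_0^+\otimes R ,
\]
and the coefficients of $\Theta$ generate $I_s(A)$. Define an endomorphism $U$ of $W_0$ by $U=\pr\circ\, w$ for even $s$, and $U=\pr\circ\,\partial\circ w$ for odd $s$, where $\partial$ is the even derivation with $\partial x_i=y_i$ and $\partial y_i=0$. The coefficients of $U\Theta$ lie in $P_s(A)^2$, respectively in $P_{s+1}(A)P_{s-1}(A)$. So it suffices to show that $U$ restricts to an automorphism of $W_0^+$.

The degree in the $x_i$ of a monomial is at most $\min\{2s,r\}$. Hence $W\otimes\Q$ is a sum of representations $\mathrm{Sym}^{2j}\otimes\det^{s-j}$ with $0\le j\le\min\{s,r-s\}$. Such a summand meets $W_0\otimes\Q$ in the line spanned by $(xy)^j$, on which the interchange acts by $(-1)^{s-j}$. Moreover $w$ sends $(xy)^j$ to $(-2)^{s-j}(x^2-y^2)^j$. Therefore $U$ preserves $W_0^+$, and its eigenvalues there are
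\[
\pm2^{s-j}\binom{j}{j/2}\quad(s,j\text{ even}),\qquad \pm2^{s-j}(j+1)\binom{j}{(j-1)/2}\quad(s,j\text{ odd}).
\]
These are prime to $p$ when $j<p$.
\end{proof}

\begin{proposition}\label{sharp}
There is an alternating matrix $M$ of size $2p+2$, with entries in $\m\cap\Z_p[t^2]$, such that $I_{p+1}(M)\neq P_{p+1}(M)^2$.
\end{proposition}

\begin{proof}
Let $Z=(z_{ij})$ be the generic alternating matrix of size $2s$ over $\F_p$. The terms of $\Pf Z$ are indexed by perfect matchings. For an unordered partition $\{S,S'\}$ of the indices into two halves, let $D_S$ be the sum of the terms in which every edge joins $S$ to $S'$. Up to sign, $D_S$ is a minor of order $s$.

The $D_S$ are linearly independent, by induction on $s$. This is clear for $s=1$. Suppose that $s\geq2$ and $\sum c_SD_S=0$, where $c_S=c_{S'}$. The terms containing a given edge $\{a,b\}$ show, by induction, that $c_{V\cup\{a\}}+c_{V\cup\{b\}}=0$ whenever $|V|=s-1$ and $a,b\notin V$. There are at least three indices outside $V$, so $2c_{V\cup\{a\}}=0$.

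Now take $s=p+1$. Let $F_S=\pm\Pf Z_S\Pf Z_{S'}$ be the sum of the terms in which no edge joins $S$ to $S'$. Summing over the partitions gives $\sum F_S=\frac12\binom{s}{s/2}\Pf Z=0$. So some $D_S$ is outside the span of the $F_S$. The other products of two Pfaffians of order $s$ have different multidegrees, so this $D_S$ is outside the span of all such products.

Finally, let the $d_{ij}$, for $i<j$, be distinct numbers of the form $2(s+1)^c$. Let $d$ be their maximum, and put $M_{ij}=p^{d-d_{ij}}t^{d_{ij}}$. Distinct monomials of degree $s$ in the $z_{ij}$ go to distinct elements of the monomial basis of $\m^{sd}/\m^{sd+1}$. Hence the two ideals have different images in this quotient.
\end{proof}

\subsection{Alternating matrices of odd size over $\Lambda$}

\begin{proposition}\label{odd}
Let $A$ be an alternating matrix of odd size $r$ over $\Lambda$, and let $Y=\coker A$. Suppose that $P_{r-1}(A)=gJ$, with $g\neq0$ and $J$ of finite index. Then $Y/Y_{\rm tors}\simeq J$, the maximal finite submodule of $Y$ is isomorphic to $(\Lambda/J)^\vee$, and
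\[
\Fitt_0(Y_{\rm tors})=g^2J,\qquad J\Fitt_i(Y_{\rm tors})\subset\Fitt_{i+1}(Y)\subset\Fitt_i(Y_{\rm tors}).
\]
\end{proposition}

\begin{proof}
Write the vector of Pfaffians as $\pi=gv$. The entries of $v$ generate $J$. Since $\Lambda$ is regular of dimension $2$, there is an exact sequence
\[
0\longrightarrow\Lambda^{r-1}\overset{H}{\longrightarrow}\Lambda^r\overset{v^{\mathsf T}}{\longrightarrow}J\longrightarrow0 ,
\]
and $\Fitt_1(J)=I_{r-1}(H)=J$ by the Hilbert--Burch theorem. From $v^{\mathsf T}A=0$ we get $A=HC$ for a matrix $C$. From $Av=0$ we get $Cv=0$, so $C=BH^{\mathsf T}$ for a square matrix $B$. Thus $A=HBH^{\mathsf T}$, and $B$ is alternating because $H$ is injective. Taking Pfaffians gives $gJ=\Pf(B)J$, whence $(\Pf B)=(g)$.

The module $Y$ has rank $1$, so $Y_{\rm tors}$ is the kernel of the surjection $Y\to J$ induced by $v^{\mathsf T}$. That is, $Y_{\rm tors}\simeq\coker(BH^{\mathsf T})$. This gives $\Fitt_0(Y_{\rm tors})=\det(B)J=g^2J$. It also gives the second inclusion, as $I_s(A)\subset I_s(BH^{\mathsf T})$. The first inclusion follows from the exact sequence $0\to Y_{\rm tors}\to Y\to J\to0$. Finally, there is an exact sequence
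\[
0\longrightarrow\coker H^{\mathsf T}\longrightarrow Y_{\rm tors}\longrightarrow\coker B\longrightarrow0 .
\]
Its first term is $\mathrm{Ext}^2_\Lambda(\Lambda/J,\Lambda)\simeq(\Lambda/J)^\vee$. Its last term has projective dimension at most $1$, and so has no non-zero finite submodule.
\end{proof}

\section{Bipartite Euler systems and alternating matrices}\label{selmer}

Fix $k\ge1$ and a complex conjugation $\tau$. Put $G_m=\Gal(K_m/K)$, $\omega_m=\gamma^{p^m}-1$ and
\[
R=\Lambda/p^k\Lambda,\qquad R_m=R/\omega_mR=(\Z/p^k\Z)[G_m].
\]

\subsection{Selmer groups}
A prime $\ell\nmid Np$ is \emph{$k$-admissible} if it is inert in $K$, $p\nmid\ell^2-1$, and $a_\ell(E)\equiv\epsilon_\ell(\ell+1)\pmod{p^k}$ for a sign $\epsilon_\ell$. For such a prime,
\[
H^1(K_\ell,E[p^k])=H^1_{\rm unr}\oplus H^1_{\rm ord}.
\]
Both summands are free of rank $1$ over $\Z/p^k\Z$ and isotropic for the local Tate pairing, which is symmetric (\cite[Lemma 2.2.1]{How}). They come from the eigenlines of Frobenius on $E[p^k]$ with eigenvalues $\epsilon_\ell$ and $\epsilon_\ell\ell$. So the non-trivial element of $\Gal(K_\ell/\Q_\ell)$ acts on both as $\epsilon_\ell$. The prime $\ell$ splits completely in $K_\infty/K$. As $\Gal(K_\infty/\Q)$ is pro-dihedral and $p$ is odd, exactly one place $w_\ell$ of $K_\infty$ above $\ell$ is fixed by $\tau$.

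For $n\in\cN_k$, define $\Sel_n(K_m,E[p^k])$ by the ordinary condition at the places above $n$ and the Kummer condition elsewhere. Under our hypotheses, the Kummer condition is the ordinary one above $pN^-$ and the unramified one at the other places. These are therefore the Selmer groups used in \cite{DLV}.

\begin{lemma}\label{local}
\begin{enumerate}
\item The local conditions are their own orthogonal complements and are permuted by $\Gal(K_m/\Q)$.
\item If $m'\le m$ and $k'\le k$, the local conditions for $(K_{m'},E[p^{k'}])$ are the inverse images of those for $(K_m,E[p^k])$. Consequently
\[
\Sel_n(K_{m'},E[p^{k'}])=\Sel_n(K_m,E[p^k])[p^{k'},\omega_{m'}].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Tate local duality. Part (2) is clear above $n$. At any other place $w$, it suffices to know that $H^1(K_{m,w}/K_{m',w},E(K_{m,w}))=0$. Above $p$, this is Mazur's theorem for non-anomalous primes (\cite[\S4]{Maz}). Above $N^-$ the local extension is trivial. At the remaining finite places it is unramified, and the geometric component group has order prime to $p$, so Lang's theorem applies. The last assertion follows because $E(K_\infty)[p]=0$.
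\end{proof}

By duality, corestriction also preserves the local conditions.

\subsection{The Euler system}
We use the following known properties of the elements $\lambda_n$ and $\kappa_n$, which are compatible with reduction as $k$ varies.

\begin{theorem}\label{input}
\begin{enumerate}
\item Let $n\in\cN_k$ be indefinite. Then $\kappa_n\in\varprojlim_m\Sel_n(K_m,E[p^k])$. For $\ell\in\cP_k$, identify the unramified and the ordinary part of $H^1(K_\ell,E[p^k])\otimes\Lambda$ with $R$. Then $\loc_\ell(\kappa_n)$ generates the ideal $(\lambda_{n/\ell})$ if $\ell\mid n$, and the ideal $(\lambda_{n\ell})$ if $\ell\nmid n$.
\item If $n\in\cN_k$ is definite and $\Sel_n(K,E[p])=0$, then $\lambda_n$ is a unit.
\item In the limit over $k$, one has $\lambda_1\ne0$ if $e=0$, and $\kappa_1\neq0$ if $e=1$.
\end{enumerate}
\end{theorem}

For these statements under our hypotheses, see \cite[\S5.2 and \S5.4]{DLV}. Part (1) consists of the reciprocity laws of \cite[Theorems 4.1 and 4.2]{BD05} and \cite[\S6.2]{BLV}. Part (2) rests on Gross's formula and the work of Skinner--Urban. It is proved in \cite[\S7.2.4]{BLV}, and again in the verification of Assumption 4.1 in \cite[\S5.4]{DLV}. Part (3) is due to Vatsal and Cornut. The paper \cite{BLV} also assumes $E(\Q_q)[p]=0$ for $q\mid N^+$. Our own arguments do not use this condition, and it holds in the example of Theorem \ref{D}.

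Call $n_0\in\cN_k$ a \emph{core} integer if it is definite and $\Sel_{n_0}(K,E[p])=0$. There is a core integer with $\nu(n_0)=r$. Indeed, a non-zero class of $\Sel_n(K,E[p])$ has non-zero localization at infinitely many $\ell\in\cP_k$ (\cite[Theorem 3.2]{BD05}). Replacing $n$ by $n\ell$ then lowers the dimension by one (\cite[Corollary 2.2.10]{How}). After $r$ steps the group is zero, and $r\equiv e\pmod2$ by the $p$-parity theorem (\cite{DD}) and the Cassels--Tate pairing.

\subsection{The matrix attached to a core integer}
Fix a core integer $n_0$, with set of prime factors $S_0$. For a finite set $S\subset\cP_k$, let $n(S)$ be the product of the primes in the symmetric difference of $S$ and $S_0$. Thus $n(\emptyset)=n_0$ and $n(S_0)=1$, and $n(S)$ is definite if and only if $|S|$ is even.

For each $\ell\in\cP_k$, choose coordinates $\alpha^0_\ell,\beta^0_\ell$ on $H^1(K_\ell,E[p^k])$ such that $\ker\alpha^0_\ell$ is the local condition of $\Sel_{n_0}$ and $\ker\beta^0_\ell$ is the other summand. For $c\in H^1(K_m,E[p^k])$, put
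\[
\alpha_\ell(c)=\sum_{h\in G_m}\alpha^0_\ell\bigl(\loc_{w_\ell}(h^{-1}c)\bigr)h\in R_m ,
\]
and define $\beta_\ell(c)$ likewise. These maps are $R_m$-linear and compatible with corestriction, and
\begin{equation}\label{conj}
\alpha_\ell(\tau c)=\epsilon_\ell\,\alpha_\ell(c)^\iota,\qquad \beta_\ell(\tau c)=\epsilon_\ell\,\beta_\ell(c)^\iota .
\end{equation}
For a rational prime $v$, let $\langle\ ,\ \rangle_v$ be the sum of the Tate pairings at the places of $K_m$ above $v$, and put
\begin{equation}\label{pairing}
[x,y]_v=\sum_{h\in G_m}\langle x,h\tau y\rangle_v\,h .
\end{equation}
This pairing is $R_m$-bilinear because $\tau h=h^{-1}\tau$. It is symmetric because each $h\tau$ is an isometry of order $2$. After scaling $\beta^0_\ell$ by a unit, we have
\[
[c,c']_\ell=\alpha_\ell(c)\beta_\ell(c')+\beta_\ell(c)\alpha_\ell(c').
\]
Let $H^S_m$ be the group obtained from $\Sel_{n_0}(K_m,E[p^k])$ by dropping the local conditions above $S$. Finally, put $X_{n,k}=\bigl(\varinjlim_m\Sel_n(K_m,E[p^k])\bigr)^\vee$. By Lemma \ref{local}, $X_{1,k}=X/p^kX$.

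\begin{proposition}\label{matrix}
There are classes $c_j\in\varprojlim_mH_m^{\{j\}}$, for $j\in\cP_k$, with $\alpha_j(c_j)=1$ and $\tau c_j=\epsilon_jc_j$, such that $(c_j)_{j\in S}$ is an $R_m$-basis of $H^S_m$ for all $S$ and $m$. The matrix $A=(a_{ij})$ over $R$ defined by $a_{ij}=\beta_i(c_j)$ has the following properties.
\begin{enumerate}
\item $A$ is alternating and $a_{ij}^\iota=\epsilon_i\epsilon_ja_{ij}$.
\item The map $x\mapsto\sum x_jc_j$ identifies the kernel of $A_S$ on $R_m^S$ with $\Sel_{n(S)}(K_m,E[p^k])$.
\item $X_{n(S),k}\simeq\coker A_S$. Moreover $\Sel_{n(S)}(K,E[p])\simeq\ker\bar A_S$, where the bar denotes reduction modulo $\m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{local}, the group $\Sel_{n_0}(K_m,E[p^k])$ has no $\m$-torsion, so it vanishes. Its local conditions are self-dual. Poitou--Tate duality then shows that $(\alpha_j)_{j\in S}:H^S_m\to R_m^S$ is an isomorphism. Let $c_j\in H_m^{\{j\}}$ be the unique class with $\alpha_j(c_j)=1$. By uniqueness and \eqref{conj}, these classes are compatible with corestriction and satisfy $\tau c_j=\epsilon_jc_j$. This gives the formula for $a_{ij}^\iota$.

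Global reciprocity says that $\sum_v[c_i,c_j]_v=0$, and by Lemma \ref{local} only $v\in\{i,j\}$ can contribute. Hence $a_{ij}+a_{ji}=0$, also when $i=j$. This proves (1). The Selmer group in (2) is the subgroup of $H^S_m$ where $\beta_i=0$ for all $i\in S$, which proves (2).

Identify $R_m$ with its Pontryagin dual by taking the coefficient of $1$ in a product. The dual of the kernel of $A_S$ is then the cokernel of its transpose $-A_S$. In the bases $(c_j)$, restriction from $K_m$ to $K_{m+1}$ is multiplication by the norm element, and this is dual to the projection $R_{m+1}\to R_m$. Passing to the limit gives the first assertion of (3). The second follows from (2) by taking $\m$-torsion.
\end{proof}

We remain free to replace $(\alpha_q,\beta_q)$ by $(u^{-1}\alpha_q,u\beta_q)$ with $u\in(\Z/p^k\Z)^\times$. This multiplies the row and the column of index $q$ by $u$. We do so tacitly when we apply the next result.

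\subsection{Prescribing a row}

\begin{proposition}\label{cheb}
Let $S\subset\cP_k$ be finite, let $\epsilon$ be a sign, and let $b\in R_m^S$ satisfy $b_j^\iota=\epsilon\epsilon_jb_j$ for all $j\in S$. There are infinitely many $q\in\cP_k$ with $\epsilon_q=\epsilon$ such that, after rescaling at $q$, one has $a_{qj}=b_j$ in $R_m$ for all $j\in S$.
\end{proposition}

\begin{proof}
Put $W=E[p^k]$, $F=K_m(W)$ and $H=H^S_m$. Since $p\ge5$, the Galois group of $\Q(W)/\Q$ is $\GL_2(\Z/p^k\Z)$ and the group $\mathrm{SL}_2(\Z/p^k\Z)$ is perfect. So the solvable extension $K_m\cap\Q(W)$ lies in $\Q(\mu_{p^k})$. Being abelian, it also lies in $K$, and hence it is $\Q$. Therefore
\[
\Gal(F/\Q)=\GL_2(\Z/p^k\Z)\times\Gal(K_m/\Q).
\]
The scalar $-1$ shows that $H^1(F/K_m,W)=0$, so $H$ injects into $\Hom(G_F,W)$. The image of the evaluation map $G_F\to\Hom(H,W)$ is stable under $\GL_2(\Z/p^k\Z)$, hence under the full matrix ring. It thus has the form $Y\otimes W$ for a subgroup $Y$ of $\Hom(H,\Z/p^k\Z)$. No non-zero element of $H$ is killed by $Y$, so the evaluation map is surjective.

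Choose $\sigma\in G_\Q$ acting as $\tau$ on $K_m$ and as $\mathrm{diag}(\epsilon,2\epsilon)$ on $W$. Let $\pr:W\to\Z/p^k\Z$ be the first coordinate, and let $\delta\in G_F$. By Chebotarev's theorem, infinitely many primes $q\notin S\cup S_0$ have Frobenius $\delta\sigma$ in a finite Galois extension of $\Q$ that contains $F$ and splits $H$. Such a $q$ is inert in $K$ and satisfies $q\equiv2$ and $a_q(E)\equiv3\epsilon\pmod{p^k}$. So it is $k$-admissible, of sign $\epsilon$. The place with Frobenius $\delta\sigma$ induces $w_q$ on $K_m$. Up to a fixed unit, the unramified coordinate of $c\in H$ at $w_q$ is
\[
\pr c\bigl((\delta\sigma)^2\bigr)=\pr\bigl(c(\delta)+c(\sigma\delta\sigma^{-1})+c(\sigma^2)\bigr)=\varphi_\delta(c+\epsilon\tau c)+\varphi_0(c),
\]
where $\varphi_\delta(c)=\pr c(\delta)$ and $\varphi_0(c)=\pr c(\sigma^2)$. Here we used $(\tau c)(x)=\sigma^{-1}c(\sigma x\sigma^{-1})$, which also gives $\varphi_0\circ\tau=\epsilon\varphi_0$.

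Let $\varphi(\sum x_jc_j)$ be the coefficient of $1\in G_m$ in $\sum x_jb_j$. The hypothesis on $b$ gives $\varphi\circ\tau=\epsilon\varphi$. Choose $\delta$ with $\varphi_\delta=(\varphi-\varphi_0)/2$. The unramified coordinate at $w_q$ is then $\varphi$, which means that $\beta_q(c_j)=b_j$.
\end{proof}

\section{Higher Fitting ideals and the structure of $X$}\label{main}

\subsection{The Euler system consists of Pfaffians}
Keep the notation of Section \ref{selmer}.

\begin{theorem}\label{rigidity}
Let $S\subset\cP_k$ be finite. If $|S|$ is even, then $(\lambda_{n(S)})=(\Pf A_S)$ in $R$. If $|S|$ is odd, then $\kappa_{n(S)}=u\sum_{j\in S}\pi_{S,j}c_j$ for some $u\in R^\times$.
\end{theorem}

\begin{proof}
When $|S|$ is odd, Proposition \ref{matrix} lets us write $\kappa_{n(S)}=\sum_{j\in S}x_jc_j$ with $x\in\ker A_S$. The reciprocity laws become
\begin{equation}\label{rec}
(x_j)=(\lambda_{n(S\smallsetminus\{j\})})\quad(j\in S),\qquad
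\Bigl(\sum_{j\in S}a_{qj}x_j\Bigr)=(\lambda_{n(S\cup\{q\})})\quad(q\notin S).
\end{equation}
We use induction on $\rho(S)=\dim\ker\bar A_S$, which has the parity of $|S|$. If $\rho(S)=0$, then $\Pf A_S$ is a unit, and so is $\lambda_{n(S)}$ by Theorem \ref{input}(2).

Let $\rho=\rho(S)>0$. Write $S=B\sqcup C$, with $A_B$ invertible and $|C|=\rho$. Then $\rho(S\smallsetminus\{j\})=\rho-1$ for $j\in C$. The coordinates in $B$ of an element of $\ker A_S$ are linear combinations of its coordinates in $C$, and $\ker\bar A_S$ projects isomorphically onto $\F_p^C$.

\texttt{Step 1.} Suppose that $\rho$ is even, and pick $j\in C$. The theorem holds for $S\smallsetminus\{j\}$. The second formulas of \eqref{rec} and \eqref{expand}, applied to this set with $q=j$, give the theorem for $S$.

\texttt{Step 2.} From now on $\rho$ is odd. Write a non-zero $f\in R$ as $p^{\mu(f)}f_0$ with $p\nmid f_0$, and let $d(f)$ be the order in $t$ of $f_0\bmod p$. For $f'\neq0$ we have $f_0f'\ne0$ and $d(f_0f')=d(f)+d(f')$. Hence
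\begin{equation}\label{divides}
f\mid f''\ \text{ and }\ f''\ne0\quad\Longrightarrow\quad d(f)\le d(f'').
\end{equation}
Order the pairs $(\mu(f),d(f))$ lexicographically.

Put $\pi=\pi_S$. By induction and \eqref{rec}, $(x_j)=(\pi_j)$ for all $j\in C$. If these ideals are all zero, then $x=\pi=0$. Otherwise, choose $i\in C$ such that $\pi_i\neq0$ and its pair $(\mu,d)$ is minimal. Multiplying $x$ by a unit, we may assume $x_i=\pi_i$. We must show that $y=x-\pi$ is zero.

Suppose not, and choose $j\in C$ such that $y_j\neq0$ and its pair $(\mu',d')$ is minimal. Then $j\ne i$. All the coordinates of $\pi$ are divisible by $p^\mu$, and all those of $y$ by $p^{\mu'}$.

\texttt{Step 3.} By the choice of $i$, there is $h\in\F_p[\![t]\!]$ with $p^{-\mu}\pi_j\equiv h\,p^{-\mu}\pi_i\pmod p$. Proposition \ref{matrix}(1) shows that $\iota$ multiplies $\Pf A_{S'}$ by $\prod_{\ell\in S'}\epsilon_\ell$, so $h^\iota=\epsilon_i\epsilon_jh$. Choose an integer $s>d'$ with $(-1)^s=\epsilon_i\epsilon_j$, a lift $b\in R$ of $t^s-h$ with $b^\iota=\epsilon_i\epsilon_jb$, and $m$ with $p^m>s+d$. By Proposition \ref{cheb}, there is $q\notin S$, of sign $\epsilon_j$, such that the linear form $L(z)=\sum_{\ell\in S}a_{q\ell}z_\ell$ is congruent to $z_j+bz_i$ modulo $\omega_m$.

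Modulo $p$, the element $\omega_m$ has order $p^m$ in $t$. It follows that $L(\pi)$ and $L(y)$ are non-zero, with pairs $(\mu,s+d)$ and $(\mu',d')$.

On the other hand, $L$ does not vanish on $\ker\bar A_S$, so $\rho(S\cup\{q\})=\rho-1$. By induction, \eqref{rec} and \eqref{expand}, we get $(L(x))=(L(\pi))$. Thus $L(\pi)$ divides $L(y)$, and \eqref{divides} gives $s+d\le d'$. This contradicts the choice of $s$.
\end{proof}

In particular, $\Fitt_0(X_{n,k})=(\lambda_n^2)$ for every definite $n\in\cN_k$, and $n$ is a core integer if and only if $\lambda_n$ is a unit.

For $n\in\cN_k$ and $a\ge0$, let $\mathfrak c_a(n,k)\subset R$ be the ideal generated by the $\lambda_{n'}$, where $n'\in\cN_k$ is obtained from $n$ by adding or removing at most $a$ primes in all.

\begin{corollary}\label{ideals}
If $a\equiv|S|\pmod2$, then $\mathfrak c_a(n(S),k)=P_{|S|-a}(A_S)$.
\end{corollary}

\begin{proof}
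The left-hand side is generated by the $\Pf A_{S'}$ with $S'=(S\smallsetminus S_1)\cup S_2$, where $S_1\subset S$, $S_2\cap S=\emptyset$ and $|S_1|+|S_2|\le a$. Those with $S_2=\emptyset$ generate the right-hand side. In general, expand $\Pf A_{S'}$ successively along the rows in $S_2$. Each expansion removes at most one index of $S$, so the result lies in $P_{|S|-a}(A_S)$.
\end{proof}

\begin{corollary}\label{sharp-arith}
For all large $k$, there is a definite $n\in\cN_k$ such that $\Sel_n(K,E[p])$ has dimension $2p+2$ and $\Fitt_{p+1}(X_{n,k})\ne\mathfrak c_{p+1}(n,k)^2$.
\end{corollary}

\begin{proof}
The two ideals of Proposition \ref{sharp} remain distinct in $R_m$ when $k$ and $m$ are large. Applying Proposition \ref{cheb} repeatedly with $\epsilon=1$, we find $S$ with $A_S=M$ over $R_m$. Take $n=n(S)$.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{theorem}\label{limit}
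There is an alternating matrix $\mathbf A=(\mathbf a_{ij})$ of size $r$, with entries in $\m$, such that
\[
X\simeq\coker\mathbf A,\qquad \fC_a=P_{r-e-a}(\mathbf A)\quad\text{for all even }a\ge0 .
\]
Moreover $\mathbf a_{ij}^\iota=\epsilon_i\epsilon_j\mathbf a_{ij}$, where $\epsilon_1,\dots,\epsilon_r$ are the eigenvalues of $\tau$ on $\Sel_p(E/K)$.
\end{theorem}

\begin{proof}
By Corollary \ref{ideals} for $S=S_0$, the ideal $\mathfrak c_{a+e}(1,k)$ is generated by the $\lambda_n$ with $n\mid n_0$ and $\nu(n)\le a+e$. This holds for any core integer $n_0\in\cN_k$. Given $k'\ge k$, we may take $n_0\in\cN_{k'}$, and we see that $\mathfrak c_{a+e}(1,k')$ maps onto $\mathfrak c_{a+e}(1,k)$. Hence $\fC_a(k)=\mathfrak c_{a+e}(1,k)$, and this ideal is the image of $\fC_a$.

For each $k$, choose a core integer with $r$ prime factors. Then $\ker\bar A_{S_0}$ has dimension $r$. So $\bar A_{S_0}=0$, and the $\epsilon_j$ for $j\in S_0$ are the eigenvalues of $\tau$ on $\Sel_p(E/K)$. Number them in a fixed way, and lift $A_{S_0}$ to an alternating matrix $A^{(k)}$ over $\Lambda$. By compactness, the sequence $A^{(k)}$ has an accumulation point $\mathbf A$.

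For every $j$ there is $k\ge j$ with $\mathbf A\equiv A^{(k)}\pmod{\m^j}$. So all the assertions hold modulo $\m^j$ for every $j$. This suffices, because ideals of $\Lambda$ are closed and an inverse limit of non-empty finite sets of isomorphisms is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $s=r-e-i$, so that $\Fitt_{i+e}(X)=I_s(\mathbf A)$. If $s\le0$, both sides of each formula are $\Lambda$. Otherwise apply Proposition \ref{minors}(1), with $u=r-e-a$ and $v=r-e-b$. The terms there with $a<0$ or $b<0$ are zero. The terms of Theorem \ref{A} with $u<0$ or $v<0$ are contained in $P_{2s}(\mathbf A)$, hence in $I_s(\mathbf A)$. This proves the first formula.

Since $s\equiv i\pmod2$, an integer $j\equiv s\pmod 2$ with $j\le r-s=i+e$ satisfies $j\le i$. So \eqref{short} follows from Proposition \ref{minors}(2). Finally, $\Sel_{p^\infty}(E/K_m)^\vee=X/\omega_mX$ by Lemma \ref{local}, and Fitting ideals commute with base change.
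\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A definite $n'$ with $\nu(n')\le i+1$ has the form $n\ell$ with $\nu(n)\le i$. By the reciprocity law, $\lambda_{n'}$ is the value of a linear form at $\kappa_n$. Hence $\fC_i(k)\subset\fD_i(k)$. Conversely, let $\nu(n)\le i$ and write $\kappa_n=\sum x_jc_j$. By \eqref{rec}, all the $x_j$ lie in $\mathfrak c_{i+1}(1,k)=\fC_i(k)$, and so does $f(\kappa_n)$ for every linear form $f$. Thus $\fD_i=\fC_i$.

The same expression shows that $\fC_0=0$ would force $\kappa_1=0$ for every $k$, against Theorem \ref{input}(3). So Proposition \ref{odd} applies to $\mathbf A$. For the last assertion, $J=J^2$ holds only if $J=\Lambda$, by Nakayama's lemma.
\end{proof}

\begin{remark}
Over a discrete valuation ring, an alternating matrix is congruent to a sum of blocks of size $2$ and a zero block. The middle term of the sum in Theorem \ref{A} then contains all the others. Localizing Theorems \ref{A} and \ref{B} at primes of height $1$ therefore gives back Theorems A and B of \cite{DLV}.
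\end{remark}

\subsection{The isomorphism class}
Consider the ideals
\[
\mathfrak a_k=\bigl\{f\in\Z_p[\![t]\!] : z^3f(z)\in p^k\Z_p\ \text{ for all }z\in p\Z_p\bigr\}.
\]
They are open and decreasing, with intersection zero. By compactness, every power of $\m$ contains one of them. So the modules $X/\mathfrak a_kX$ determine $X$, and Theorem \ref{C} follows from the next result. Its proof adapts von Staudt's construction of addition in projective geometry.

\begin{theorem}\label{reconstruct}
Choose any definite $n_0\in\cN_k$ such that $\lambda_{n_0}$ is a unit. There are alternating matrices $A'=(a'_{ij})$ over $R$, indexed by $\cP_k$, such that $(\Pf A'_S)=(\lambda_{n(S)})$ for all finite $S$ of even size. For every such matrix,
\[
\coker(A'_{S_0})\otimes\Lambda/\mathfrak a_k\simeq X/\mathfrak a_kX .
\]
\end{theorem}

\begin{proof}
The integer $n_0$ is a core integer, and $A$ is such a matrix by Theorem \ref{rigidity}. Let $A'$ be another one. We show that, modulo $\mathfrak a_k$, the matrix $A'_{S_0}$ is obtained from $A_{S_0}$ by multiplying rows and columns by units.

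We work in $R_m$ with $m=k$. Each $z\in p\Z_p$ gives an evaluation map $R_m\to\Z/p^k\Z$, $t\mapsto z$. Write $f\equiv f'$ if $f$ and $f'$ have the same value at every $z$.

\texttt{Step 1.} For each sign $\epsilon$, use Proposition \ref{cheb} to choose two new primes $o_\epsilon,o'_\epsilon$ of sign $\epsilon$, with $a_{i,o_\epsilon}=1$ for all $i\in S_0$ of sign $\epsilon$. Let $I$ be the union of $S_0$ and these four primes, and let $(\be_j)_{j\in I}$ be the standard basis of $R_m^I$.

There are finitely many pairs $(\epsilon,b)$ with $b\in R_m^I$ and $b_j^\iota=\epsilon\epsilon_jb_j$ for all $j$. For each of them in turn, choose a new prime $q(\epsilon,b)$ of sign $\epsilon$, whose row in $A$ is $b$ on $I$ and is zero at the primes $q(\cdot,\cdot)$ already chosen. Let $Q$ be the set of these primes. Corresponding entries of $A$ and $A'$ generate the same ideal, so $A_Q=A'_Q=0$. For both matrices, every minor of the block $Q\times I$ is therefore a Pfaffian, up to sign. Hence corresponding minors of the two blocks generate the same ideal.

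\texttt{Step 2.} Fix $\epsilon$ and $j\in S_0$, and put $o=o_\epsilon$, $o'=o'_\epsilon$. For $x\in R_m$ with $x^\iota=\epsilon\epsilon_jx$, define
\[
\sigma(x)=a'_{qj}/a'_{qo},\qquad\text{where }q=q(\epsilon,\be_o+x\be_j).
\]
Then $(\sigma(x))=(x)$. We claim that
\begin{equation}\label{sigma}
a'_{ij}=a'_{io}\,\sigma(a_{ij})\qquad\text{for all $i\in Q\cup S_0$ of sign $\epsilon$ with $a_{io}=1$}.
\end{equation}
Take $q$ as above for $x=a_{ij}$. The claim is trivial if $i=q$ or $i=j$. Otherwise $a_{iq}=0$, and the Pfaffian of $A$ on $\{i,q,o,j\}$ is $\pm(a_{io}a_{qj}-a_{ij}a_{qo})=0$. The same two quantities vanish for $A'$, which gives \eqref{sigma}.

\texttt{Step 3.} The three rows
\[
\be_o+x\be_j,\qquad \be_{o'}+y\be_j,\qquad \be_o+\be_{o'}+(x+y)\be_j
\]
have determinant zero in the columns $o,o',j$. In these columns, the corresponding rows of $A'$ are unit multiples of
\[
(1,0,\sigma(x)),\qquad(0,1,\sigma'(y)),\qquad(1,c,\sigma(x+y)).
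\]
Here $\sigma'(y)$ depends only on $y$. The unit $c$ is independent of $x$ and $y$, as one sees by comparing the third row with the row $\be_o+\be_{o'}$ in the columns $o,o'$. Therefore $\sigma(x+y)=\sigma(x)+c\sigma'(y)$. Taking $x=0$, we conclude that $\sigma$ is additive.

Let $x_0$ be $1$ or $t$, according as $\epsilon\epsilon_j$ is $1$ or $-1$, and write $\sigma(x_0)=u_{\epsilon,j}x_0$ with $u_{\epsilon,j}$ a unit. Every $x$ as above is a multiple of $x_0$. Given $z$, there is thus an integer $s$ such that $x-sx_0$ vanishes at $z$. Its multiple $\sigma(x-sx_0)=\sigma(x)-su_{\epsilon,j}x_0$ also vanishes at $z$. This proves $\sigma(x)\equiv u_{\epsilon,j}x$, and \eqref{sigma} becomes
\begin{equation}\label{scaling}
a'_{ij}\equiv a'_{i,o_\epsilon}\,u_{\epsilon,j}\,a_{ij}.
\end{equation}

\texttt{Step 4.} It remains to compare the two signs. Let $b=\sum_{j\in S_0}b_j\be_j$, where $b_j$ is $1$ or $t$ according as $\epsilon_j$ is $1$ or $-1$. The rows $\be_{o_+}+b$, of sign $+$, and $\be_{o_-}+tb$, of sign $-$, have determinant zero in any two columns $j,j'\in S_0$. By \eqref{scaling},
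\[
t\,b_jb_{j'}\,(u_{+,j}u_{-,j'}-u_{+,j'}u_{-,j})\equiv0 .
\]
Since $tb_jb_{j'}$ divides $t^3$, the ratio $u_{-,j}/u_{+,j}$ is independent of $j$ modulo $\mathfrak a_k$. Now \eqref{scaling}, for $i,j\in S_0$, says that $A'_{S_0}=D_1A_{S_0}D_2$ modulo $\mathfrak a_k$, with $D_1$ and $D_2$ diagonal and invertible. As $\coker A_{S_0}\simeq X/p^kX$, the theorem follows.
\end{proof}

\section{An example, and supersingular primes}\label{last}

\subsection{A non-zero finite submodule}\label{example}
Let $p=5$ and $K=\Q(\sqrt{-7})$. Consider the curves 1058D1 and 1058C1, of conductor $2\cdot23^2$:
\[
E:\ y^2+xy=x^3-x^2-332311x-73733731,\qquad E':\ y^2+xy+y=x^3+2 .
\]
We use the following data, for which we refer to \cite{Cre} and \cite{CM}.
\begin{enumerate}
\item[(a)] $E[5]\simeq E'[5]$, this representation is surjective, and $a_5(E)\equiv a_5(E')\equiv2\pmod5$.
\item[(b)] $E$ has analytic rank $0$, and the analytic order of its Shafarevich--Tate group is $25$.
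\item[(c)] The twist of $E'$ by $-7$, of conductor $51842$, has analytic rank $1$, and the analytic order of its Shafarevich--Tate group is prime to $5$.
\end{enumerate}
As a check on (c), the central derivative is about $7.9$, the real period is about $0.827$ and the Tamagawa product is $4$. The point of the twist with $x=-9/7$ on $E'$ has height about $2.37$.

The field $K$ has class number $1$. The primes $2$ and $23$ split in $K$, and $5$ is inert. As $E'$ has discriminant $-2^2\cdot23^2$, the module $E[5]$ is ramified at $2$ and $23$. So both curves satisfy our hypotheses, with $e=1$. The local conditions depend only on the module $E[5]$, and hence
\begin{equation}\label{same}
\Sel_5(E/K_m)=\Sel_5(E'/K_m)\qquad\text{for all }m .
\end{equation}

\begin{lemma}\label{height}
The Mazur--Tate height pairing $E'(K)\times E'(K)\to\Gal(K_1/K)$ is not trivial.
\end{lemma}

\begin{proof}
The group $\Gal(K_1/K)$ is the quotient of order $5$ of $(\mathcal O_K/25)^\times/(\Z/25)^\times$. Let $P\in E'(K)$ reduce to the origin at $5$ and to a non-singular point at every prime. Write $x(P)=\phi/\psi^2$ with $\phi,\psi\in\mathcal O_K$ coprime. Up to a non-zero normalizing constant, the height of $P$ is the class of $\sigma_5(P)^2/\psi^2$, where $\sigma_5$ is the $5$-adic sigma function (\cite[\S2]{MST}). In terms of the formal parameter $z=-x/y$, one has $\sigma_5^2x\in1+z^2\Z_5[\![z]\!]$. So this class is that of $\phi^{-1}$.

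Put $\theta=\sqrt{-7}$ and $P_0=\bigl(\frac{1+\theta}2,-1\bigr)\in E'(K)$. The point $P_1=2P_0$ has $x(P_1)=13+3\theta$. It has non-singular reduction everywhere, because the component groups at $2$ and $23$ have orders $2$ and $1$. The triplication formula on $E'$ reads $x(3P_1)=\phi/\psi^2$, where $\phi=x\psi^2-f_1f_2$ and
\begin{gather*}
\psi=3x^4+x^3+3x^2+27x+2,\qquad f_1=4x^3+x^2+2x+9,\\
f_2=2x^6+x^5+5x^4+90x^3+20x^2-7x-79
\end{gather*}
are evaluated at $x=13+3\theta$. Since $P_1$ is integral with non-singular reduction, $\phi$ and $\psi$ are coprime (\cite{Ayad}). Modulo $25$ we find
\[
\psi\equiv5+5\theta,\qquad f_1\equiv1+12\theta,\qquad f_2\equiv22+6\theta,\qquad \phi\equiv7+5\theta .
\]
Thus $P=3P_1$ reduces to the origin at $5$. The element $\phi\equiv7(1+15\theta)$ has order $5$ in $(\mathcal O_K/25)^\times/(\Z/25)^\times$, so $P$ has non-trivial height.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
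The $p$-part of the Birch and Swinnerton-Dyer formula holds for elliptic curves over $\Q$ of analytic rank at most $1$, at good ordinary primes $p\ge5$ with surjective mod $p$ representation (\cite{BCS}). So (b) gives $\Sel_{5^\infty}(E/\Q)\simeq(\Z/5\Z)^2$. By (c) and \eqref{same}, the minus part of $\Sel_5(E/K)$ has dimension $1$. Theorem \ref{limit} therefore presents $X$ by a matrix
\[
\mathbf A=\begin{pmatrix}0&a&b\\-a&0&c\\-b&-c&0\end{pmatrix},\qquad a\in\Z_5[\![t^2]\!],\quad b,c\in t\,\Z_5[\![t^2]\!],
\]
and $\fD_0=\fC_0=(a,b,c)$. The module $X/tX\simeq\Z_5\oplus(\Z_5/a(0))^2$ is dual to $\Sel_{5^\infty}(E/K)$. It is thus the sum of $(\Z/5\Z)^2$ and a cyclic module, so $a(0)\in5\Z_5^\times$.

We claim that $b$ or $c$ generates the ideal $(t)$. If not, then $\mathbf A\equiv0$ modulo $(5,t^2)$. Now $\Sel_5(E/K_1)$ is isomorphic to the kernel of $\mathbf A$ on $V=(\F_5[t]/(t^5))^3$, so it contains $t^3V$. Its subgroup of invariants $\Sel_5(E/K)$ is $t^4V$. By \eqref{same},
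\[
\Sel_5(E'/K)\subset(\gamma-1)\Sel_5(E'/K_1).
\]
Bertolini and Darmon show that the Mazur--Tate pairing is induced by a pairing on $\Sel_5(E'/K)$ whose null space is $\Sel_5(E'/K)\cap(\gamma-1)\Sel_5(E'/K_1)$ (\cite[\S\S3.4--3.5]{BD94}, \cite[\S\S2.1--2.2]{BD95}). The Mazur--Tate pairing would then be trivial, against Lemma \ref{height}. This proves the claim.

It follows that $(a,b,c)=(5,t)=\m$. After a change of basis and multiplication of $\mathbf A$ by a unit, we may take $a=5$, $b=t$ and $c=0$. The cokernel of $\mathbf A$ is then $\Lambda/\m\oplus\m$.
\end{proof}

\begin{remark}
In this example $\kappa_1$ is non-zero modulo $5$, by Theorem \ref{rigidity}. So the non-triviality of Heegner points modulo $p$ somewhere in the tower does not by itself exclude finite submodules of $X$. This should be borne in mind when applying criteria such as those of \cite[Theorem 7.1]{Ber} and \cite{HLV}.
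\end{remark}

\subsection{Supersingular primes}\label{ss}
Replace the third hypothesis of the introduction by the following: $E$ is supersingular at $p$, and $E(\Q_q)[p]=0$ for $q\mid N^+$. Fix a sign $\eta$, with $\eta=-1$ if $p$ is inert in $K$. This is the non-exceptional case of \cite{BLV}.

Put $K_{m,p}=K_m\otimes\Q_p$. Let $E_m^\eta\subset\hat E(K_{m,p})$ be the subgroup killed by $(\gamma-1)\prod_j(\omega_j/\omega_{j-1})$, where $1\le j\le m$ and $(-1)^j=\eta$. Put $\mathbf H=\varinjlim_mE_m^\eta\otimes\Q_p/\Z_p$. The signed Selmer groups are defined by taking as local condition at $p$ the inverse image $\mathcal L_{m,k}$ of $\mathbf H$ in $H^1(K_{m,p},E[p^k])$. We quote two results.
\begin{itemize}
\item One has $E(K_{m,p})[p]=0$ for all $m$, and $\mathbf H^\vee$ is free of rank $2$ over $\Lambda$. See \cite{IP} and \cite{BDKim} for split $p$, and \cite{BKO} and \cite[Section 5]{BLV} for inert $p$.
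\item The signed theta elements and signed Heegner classes satisfy Theorem \ref{input} for these Selmer groups (\cite[Sections 4, 6 and 7]{BLV}; see also \cite{BBL}).
\end{itemize}

\begin{theorem}
Theorems \ref{A}, \ref{B} and \ref{C} hold for the signed Selmer groups and the signed Euler system.
\end{theorem}

\begin{proof}
Ordinarity entered Sections \ref{selmer} and \ref{main} only through Lemma \ref{local} and Theorem \ref{input}. Part (2) of the lemma and Galois stability hold at $p$ by the definition of $\mathcal L_{m,k}$. We have $\mathcal L_{m,k}=\mathbf H[p^k,\omega_m]$, which is free of rank $2$ over $R_m$. In particular, $\mathcal L_{0,1}$ is the Kummer condition, so $r$ keeps its meaning. The group $H^1(K_{m,p},E[p^k])$ has order $|R_m|^4$. It therefore remains to check that $\mathcal L_{m,k}$ is isotropic (compare \cite{BDKim}).

Let $\mathcal L=\varprojlim_{m,k}\mathcal L_{m,k}$, where the transition maps are surjective. The pairings \eqref{pairing} give a $\Lambda$-bilinear form on $\mathcal L$ with values in $\Lambda$. The image of $\mathcal L$ in $H^1(K_{m,p},T_pE)$ is free of rank $2$ over $\Z_p[G_m]$ and contains $E_m^\eta$. Let $\chi$ be a character of order $p^m$, with $(-1)^m=\eta$. After extension of scalars to $\overline\Q_p$, both modules have $\chi$-components of dimension $2$, so these components coincide. Local points are orthogonal to each other, so $\chi$ kills all the values of the form. This holds for infinitely many $\chi$, and hence the form is zero.
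\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} A.~Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.

\bibitem{Ayad} M.~Ayad, \emph{Points $S$-entiers des courbes elliptiques}, Manuscripta Math. \textbf{76} (1992).

\bibitem{BHH} F.~Balogh, J.~Harnad and J.~Hurtubise, \emph{Isotropic Grassmannians, Pl\"ucker and Cartan maps}, J. Math. Phys. \textbf{62} (2021).

\bibitem{Ber} M.~Bertolini, \emph{Iwasawa theory for elliptic curves over imaginary quadratic fields}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001).

\bibitem{BD94} M.~Bertolini and H.~Darmon, \emph{Derived heights and generalized Mazur--Tate regulators}, Duke Math. J. \textbf{76} (1994).

\bibitem{BD95} M.~Bertolini and H.~Darmon, \emph{Derived $p$-adic heights}, Amer. J. Math. \textbf{117} (1995).

\bibitem{BD05} M.~Bertolini and H.~Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. \textbf{162} (2005).

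\bibitem{BLV} M.~Bertolini, M.~Longo and R.~Venerucci, \emph{The anticyclotomic main conjectures for elliptic curves}, arXiv:2306.17784.

\bibitem{BBL} A.~Burungale, K.~B\"uy\"ukboduk and A.~Lei, \emph{Anticyclotomic Iwasawa theory of abelian varieties of $\GL_2$-type at non-ordinary primes II}, arXiv:2310.06813.

\bibitem{BCK} A.~Burungale, F.~Castella and C.-H.~Kim, \emph{A proof of Perrin-Riou's Heegner point main conjecture}, Algebra Number Theory \textbf{15} (2021).

\bibitem{BCS} A.~Burungale, F.~Castella and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\GL_2$}, Int. Math. Res. Not. (2025).

\bibitem{BKO} A.~Burungale, S.~Kobayashi and K.~Ota, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes}, Ann. of Math. \textbf{194} (2021).

\bibitem{Cre} J.~E.~Cremona, \emph{Elliptic curve data}, \texttt{https://johncremona.github.io/ecdata/}.

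\bibitem{CM} J.~E.~Cremona and B.~Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000).

\bibitem{DLV} E.~Da Ronche, M.~Longo and S.~Vigni, \emph{Higher Fitting ideals and the structure of anticyclotomic Shafarevich--Tate groups}, arXiv:2603.12357.

\bibitem{DD} T.~Dokchitser and V.~Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. \textbf{172} (2010).

\bibitem{HLV} J.~Hatley, A.~Lei and S.~Vigni, \emph{$\Lambda$-submodules of finite index of anticyclotomic plus and minus Selmer groups of elliptic curves}, arXiv:2003.10301.

\bibitem{Hey} P.~Heymans, \emph{Pfaffians and skew-symmetric matrices}, Proc. London Math. Soc. \textbf{19} (1969).

\bibitem{How} B.~Howard, \emph{Bipartite Euler systems}, J. Reine Angew. Math. \textbf{597} (2006).

\bibitem{IP} A.~Iovita and R.~Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Z_p$-extensions of number fields}, J. Reine Angew. Math. \textbf{598} (2006).

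\bibitem{BDKim} B.~D.~Kim, \emph{The parity conjecture for elliptic curves at supersingular reduction primes}, Compos. Math. \textbf{143} (2007).

\bibitem{KimGZ} C.-H.~Kim, \emph{A higher Gross--Zagier formula and the structure of Selmer groups}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{KimFitt} C.-H.~Kim, \emph{On the Fitting ideals of anticyclotomic Selmer groups of elliptic curves with good ordinary reduction}, arXiv:2505.09125.

\bibitem{Kur} M.~Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, in Iwasawa Theory 2012, Springer, 2014.

\bibitem{MS} D.~Macias Castillo and T.~Sano, \emph{On Selmer complexes, Stark systems and derived $p$-adic heights}, arXiv:2603.23978.

\bibitem{Maz} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972).

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004).

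\bibitem{MRorg} B.~Mazur and K.~Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005).

\bibitem{MST} B.~Mazur, W.~Stein and J.~Tate, \emph{Computation of $p$-adic heights and log convergence}, Doc. Math., Extra Vol. (2006).

\bibitem{PR} B.~Perrin-Riou, \emph{Fonctions $L$ $p$-adiques, th\'eorie d'Iwasawa et points de Heegner}, Bull. Soc. Math. France \textbf{115} (1987).

\bibitem{Zhang} W.~Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. \textbf{2} (2014).

\end{thebibliography}

\end{document}
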